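\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[colorlinks]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\def\LP{{\rm LP}}
\def\wb{\bar w}
\numberwithin{equation}{section}

\begin{document}

\title{A determinant formula for the groundstate of the O($n=1$) loop model with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We write the finite size groundstate of the inhomogeneous O($n=1$) loop model with two open boundaries as a determinant of commuting operators, by applying Cramer's rule to the inversion relation of the transfer matrix. This gives a short and self-contained proof of the formulas of de Gier, Ponsaing and Shigechi for the degree, the extremal components and the normalisation, the last being a product of four symplectic characters.
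\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The dense O($n=1$) loop model describes the cluster boundaries of critical bond percolation, and its groundstate can be studied exactly at every finite size. The first evidence for this was numerical \cite{BGN,RS}. Di Francesco and Zinn-Justin \cite{DFZJ} opened the way to proofs by giving each site its own parameter. The groundstate then becomes a vector of polynomials, whose normalisation can be found by interpolation once the degree is known. This method was carried over to strips with reflecting \cite{DF} and mixed \cite{ZJ} boundaries. In those cases one component is fully factorised and the others can be generated from it; see \cite{Zhou} for a recent proof of the degree bound along these lines for reflecting boundaries.

With two open boundaries no such component is available. De Gier, Ponsaing and Shigechi \cite{GPS} found the two extremal components in this case, and expressed the normalisation as a product of four symplectic characters. Their derivation assumes that the eigenvector is unique, infers the factors in its recursions from sizes $L\le3$, and takes the degree to be the smallest one compatible with these recursions. Cantini \cite{Cantini} proved the sum rule by reconstructing the groundstate from the mixed boundary solution of \cite{ZJ}, through maps between representations which allow the degree to be controlled.

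Here we construct the groundstate directly. The transfer matrix is built from $L$ commuting operators $X_l$, and the groundstate is their common null vector. The inversion relation gives $L$ equations $\sum_l M_{jl}X_l=0$ with commuting coefficients, so the columns of $\det M$ are groundstates. Polynomiality and the degree can be read off from this determinant, and the explicit formulas follow by interpolation in a single boundary parameter. The result, Theorem~\ref{thm}, is that of \cite{GPS} with no assumptions. The proof needs no solution for other boundary conditions, no bulk recursion and no Hecke algebra theory.

Several ingredients are known from other settings. The inversion relation is the quadratic system which characterises the spectrum of the open XXZ chain in separation of variables \cite{FKN} and in the off-diagonal Bethe Ansatz \cite{CYSW}. Faribault and Dimo \cite{FD} used quadratic relations among conserved charges to write the eigenprojectors of Richardson-Gaudin models as operator determinants. This is the closest precedent for our construction that we know of, and the underlying use of Cramer's rule is classical in commutative algebra \cite{Wiebe}. The boundary recursion and the factorisation of the extremal components are ideas from \cite{GPS}, and are proved again below.

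\section{Two-boundary Temperley-Lieb algebra}

At loop weight one, the generators $e_0,\ldots,e_L$ of the two-boundary Temperley-Lieb algebra \cite{GN} obey
\begin{equation}
e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=e_i\quad(0<i<L),\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\label{TL}
\end{equation}
The Hamiltonian of the loop model is
\begin{equation}
H=c_1(1-e_0)+c_2(1-e_L)+\sum_{i=1}^{L-1}(1-e_i).
\label{ham}
\end{equation}

\subsection{Action on link patterns}

\begin{defn}
A \textbf{link pattern} of size $L$ is a word of length $L$ in the letters $($ and $)$. Matching parentheses are linked to each other, an unmatched $)$ is linked to the left boundary, and an unmatched $($ to the right boundary. The span of these $2^L$ patterns is denoted by $\LP_L$.
\end{defn}

For $0<i<L$, the generator $e_i$ links site $i$ to site $i+1$, and their former partners to each other. The generator $e_0$ links site $1$ and its former partner to the left boundary, and $e_L$ acts likewise on the right. Closed loops, and links with both ends on boundaries, are erased with weight one. The covector $\bra\Sigma$ which sums the components of a vector therefore satisfies $\bra\Sigma e_i=\bra\Sigma$.

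On words, $e_0$ turns an initial $($ into $)$, $e_i$ turns $)($ into $()$, and $e_L$ turns a final $)$ into $($, leaving the other letters unchanged. With these moves we can push every $)$ out on the right and bring new ones in from the left. Any pattern can thus be reached from any other, and the Perron-Frobenius theorem gives
\begin{equation}
\dim\ker H=1\qquad(c_1,c_2>0).
\label{PF}
\end{equation}
Moreover, the product $e_1e_3e_5\cdots$ of all odd generators sends every pattern to the same one. Hence $\ket\alpha\bra\Sigma$ is a product of generators for each pattern $\alpha$, and for any operator $C$,
\begin{equation}
Ce_i=e_iC\ \text{ for all }i,\quad \bra\Sigma C=\bra\Sigma\qquad\Longrightarrow\qquad C=1.
\label{schur}
\end{equation}

We will use three maps which change the size. The map $\varphi_i$ inserts $()$ at positions $i,i+1$. The map $\varphi_i^*$ applies $e_i$ and then deletes these two positions, so that $\varphi_i\varphi_i^*=e_i$ and $\varphi_i^*\varphi_i=1$. The map $\iota$ appends $($ to a word.

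\section{Transfer matrix}

Throughout, $q=e^{2\pi{\rm i}/3}$ and
\[
[z]=z-z^{-1},\qquad \{z\}=z^2+z^{-2},\qquad k(z,\zeta)=[z/q\zeta][z\zeta/q]=\{z/q\}-\{\zeta\}.
\]
The sites carry parameters $z_1,\ldots,z_L$ and the boundaries carry $z_0=\zeta_1$ and $z_{L+1}=\zeta_2$. These are indeterminates unless we say otherwise. We put
\begin{equation}
x_j=\{z_j\},\qquad y_j^\pm=\{q^{\pm1}z_j\},\qquad P(x)=\prod_{j=0}^{L+1}(x-x_j),\qquad P_j(x)=\frac{P(x)}{x-x_j}.
\end{equation}
The three numbers $x_j,y_j^+,y_j^-$ are the roots of $u^3-3u-\{z_j^3\}$. Dividing this cubic by $u-x_j$, and differentiating it at $u=y_j^\pm$, gives
\begin{align}
(u-y_j^+)(u-y_j^-)&=u^2+ux_j+x_j^2-3,\label{cub1}\\
(y_j^\pm-x_j)(y_j^\pm-y_j^\mp)&=3\bigl((y_j^\pm)^2-1\bigr).\label{cub2}
\end{align}

\subsection{Baxterisation}

With $a(z)=[q/z]/[qz]$ and $b(z)=-[z]/[qz]$, the Baxterised elements are
\begin{equation}
R_i(z)=a(z)+b(z)e_i,\qquad K_i(z)=\frac{k(z,\zeta)-[q][z^2]e_i}{k(1/z,\zeta)}\quad(i=0,L),
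\end{equation}
where $\zeta=\zeta_1$ at the left boundary and $\zeta=\zeta_2$ at the right. Each depends only on $z^2$, equals $1$ at $z^2=1$, and has two coefficients which sum to one. Expanding with \eqref{TL} gives the standard unitarity, Yang-Baxter and reflection equations,
\begin{equation}
\begin{split}
R_i(z)R_i(1/z)&=K_i(z)K_i(1/z)=1,\\
R_i(z)R_{i+1}(zw)R_i(w)&=R_{i+1}(w)R_i(zw)R_{i+1}(z),\\
K_L(z)R_{L-1}(zw)K_L(w)R_{L-1}(w/z)&=R_{L-1}(w/z)K_L(w)R_{L-1}(zw)K_L(z).
\end{split}
\label{YBE}
\end{equation}
Since $b(z)=a(q/z)$, we also have the crossing relations
\begin{equation}
R_{i+1}(z)\varphi_i=R_i(q/z)\varphi_{i+1},\qquad \varphi_i^*R_{i+1}(z)=\varphi_{i+1}^*R_i(q/z).
\label{cross}
\end{equation}

\subsection{Transfer matrix}
\label{se:T}

We write the double row transfer matrix of \cite{Skly,GPS} algebraically, by treating its auxiliary line as two additional strands. With $\wb=q/w$, it is the operator on $\LP_L$ given by
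\begin{equation}
T(w)=U(w)\,K_0(\wb)K_{L+2}(w)\,V(w),
\label{T}
\end{equation}
where the two rows of tiles are
\begin{equation}
\begin{aligned}
U(w)&=\varphi_1^*R_2(wz_1)\cdots R_{L+1}(wz_L)&&=\varphi_{L+1}^*R_L(\wb/z_L)\cdots R_1(\wb/z_1),\\
V(w)&=R_{L+1}(w/z_L)\cdots R_2(w/z_1)\varphi_1&&=R_1(\wb z_1)\cdots R_L(\wb z_L)\varphi_{L+1}.
\end{aligned}
\label{rows}
\end{equation}
The two forms agree by \eqref{cross}. They show that $T$ is unchanged by the \emph{mirror map}, which reflects link patterns from left to right and sends $w\to\wb$ and $z_j\to1/z_{L+1-j}$ for $0\le j\le L+1$. Clearly $\bra\Sigma T(w)=\bra\Sigma$.

Let $\pi_i$ exchange $z_i$ and $z_{i+1}$ for $0<i<L$, let $\pi_0$ invert $z_1$, and let $\pi_L$ invert $z_L$. The group $W$ of signed permutations of $z_1,\ldots,z_L$ is generated by $\pi_0,\ldots,\pi_{L-1}$. Put
\[
G_0=K_0(1/z_1),\qquad G_i=R_i(z_i/z_{i+1}),\qquad G_L=K_L(z_L).
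\]
We need the following properties, all of a standard kind \cite{Skly,BPO,GPS,CYSW}. They are verified in Appendix~\ref{ap:T}.
\begin{itemize}
\item[i.] Interlacing: $G_iT(w)=(\pi_iT(w))\,G_i$ for $0\le i\le L$.
\item[ii.] Special values: $T(w)=1$ when $w^4=1$, and in the limits $w\to0,\infty$.
\item[iii.] Inversion: $T(z_j)T(1/z_j)=1$ for $1\le j\le L$.
\item[iv.] Crossing and commutativity: $T(\wb)=T(w)$ and $T(v)T(w)=T(w)T(v)$.
\item[v.] Hamiltonian: at $z_1=\cdots=z_L=1$ we have $T(w)=1-2b(w)H+O((w-1)^2)$, with $c_i=3/(1+\zeta_i^2+\zeta_i^{-2})$.
\item[vi.] Boundary recursion: $T_L(w;z_0,\ldots,z_L,qz_L)\,\iota=\iota\,T_{L-1}(w;z_0,\ldots,z_L)$, where the subscript is the system size.
\end{itemize}

\subsection{Inversion relation}
\label{se:inv}

Put $x=\{qw\}$. The two tiles containing $z_j$ have the joint denominator $[qwz_j][qw/z_j]=x-x_j$, and the two $K$'s have denominators $x-x_0$ and $x-x_{L+1}$. Thus $P(x)T(w)$ is a sum of products of $L+2$ scalar factors with a constant matrix. The $j$th factor is linear in $w^{\pm2}$ and $z_j^{\pm2}$ for $1\le j\le L$, and linear in $w^{\pm2}$ and $x_j$ for $j=0,L+1$.

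By crossing, $P(x)(T(w)-1)$ is a polynomial in $x$. By ii.\ it has degree at most $L+1$ and vanishes at $x=\pm1$. Hence
\begin{equation}
T(w)=1-\frac{3(x^2-1)}{P(x)}\,X(x),\qquad X(x)=\sum_{l=0}^{L-1}X_l\,x^l.
\label{X}
\end{equation}
The operators $X_l$ commute and satisfy $\bra\Sigma X_l=0$. Their entries are Laurent polynomials in the $z_j^2$, and are at most linear in $x_{L+1}$.

At $w=z_j^{\pm1}$ we have $x=y_j^\pm$, and \eqref{cub2} gives
\[
T(z_j^{\pm1})=1\mp(y_j^+-y_j^-)\,\frac{X(y_j^\pm)}{P_j(y_j^\pm)}.
\]
The inversion relation iii.\ therefore reads
\begin{equation}
\frac{P_j(y_j^-)X(y_j^+)-P_j(y_j^+)X(y_j^-)}{y_j^+-y_j^-}+X(y_j^+)X(y_j^-)=0\qquad(1\le j\le L).
\label{quad}
\end{equation}

\section{The groundstate as a determinant}

\subsection{Cramer's rule}

The $L$ equations \eqref{quad} have no constant term. We can thus write them as $\sum_{l=0}^{L-1}M_{jl}X_l=0$, where
\begin{align}
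M_{jl}&=N_{jl}+\tfrac12\Bigl(X(y_j^-)(y_j^+)^l+X(y_j^+)(y_j^-)^l\Bigr),\label{M}\\
N_{jl}&=\frac{P_j(y_j^-)(y_j^+)^l-P_j(y_j^+)(y_j^-)^l}{y_j^+-y_j^-}.\label{N}
\end{align}
The operators $M_{jl}$ commute, so with $\Delta=\prod_{1\le i<j\le L}(x_i-x_j)$ we may define an operator and a scalar,
\begin{equation}
D=\frac{\det M}{\Delta},\qquad Z_L=\frac{\det N}{\Delta}.
\label{D}
\end{equation}
Multiplying the linear system by the adjugate of $M$ gives
\begin{equation}
X_lD=0\qquad(0\le l<L).
\label{cramer}
\end{equation}

The denominators in \eqref{N} and \eqref{D} cancel. Indeed, $P_j(y)=(P(y)-P(x_j))/(y-x_j)$ is a polynomial in $y$, $x_j$ and the coefficients of $P$. Also $M_{jl}$ is a symmetric polynomial in $y_j^+$ and $y_j^-$, whose sum and product are polynomials in $x_j$ by \eqref{cub1}. So $M_{jl}=m_l(x_j)$ for polynomials $m_l$ which do not depend on $j$, and $\det M$ is an alternant, divisible by $\Delta$.

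It follows that $D$ is a polynomial in the $X_l$ with constant term $Z_L$. Its coefficients are polynomials in $x_0,\ldots,x_{L+1}$, symmetric in $x_1,\ldots,x_L$. In particular $Z_L$ is $W$-invariant, and at all values of the parameters
\begin{equation}
\bra\Sigma D=Z_L\bra\Sigma,\qquad\quad D\ket v=Z_L\ket v\quad\text{if }X_l\ket v=0\text{ for all }l.
\label{proj}
\end{equation}
Since each $M_{jl}$ is at most linear in $x_{L+1}$, we also have
\begin{equation}
\deg_{x_{L+1}}D\le L,\qquad \deg_{x_{L+1}}Z_L\le L.
\label{degb}
\end{equation}

\subsection{Recursion}

Set $z_{L+1}=qz_L$, so that $x_{L+1}=y_L^+$. Then $P_L(y_L^+)=0$ and the last row of $N$ becomes
\[
N_{Ll}=(-1)^{L+1}(y_L^+)^l\prod_{i=0}^{L-1}(x_i-y_L^-).
\]
For $l=L-1,\ldots,1$, subtract $y_L^+$ times column $l-1$ from column $l$. In the last row only the entry $l=0$ survives. Let $N'$ be the matrix for size $L-1$ with parameters $z_0,\ldots,z_L$. The new entry in row $j<L$ and column $l\ge1$ is
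\[
(y_j^+-y_L^+)(y_j^--y_L^+)\,N'_{j,l-1}=(x_j-x_L)(x_j-y_L^-)\,N'_{j,l-1},
\]
because the right hand side of \eqref{cub1} is symmetric in $u$ and $x_j$. Now expand along the last row. The signs cancel, and the factors $x_j-x_L$ cancel against $\Delta$, leaving
\begin{equation}
Z_L\big|_{z_{L+1}=qz_L}=r_L\,Z_{L-1}(z_0,\ldots,z_L),\qquad r_L=(x_0-y_L^-)\prod_{j=1}^{L-1}(x_j-y_L^-)^2.
\label{Zrec}
\end{equation}
Since $Z_0=1$, this shows in particular that $Z_L\neq0$.

\subsection{The groundstate and the $q$-Knizhnik-Zamolodchikov equation}

By v.\ and \eqref{X}, at $z_1=\cdots=z_L=1$ the Hamiltonian is a nonzero multiple of $X(-1)$. The rank of a matrix cannot increase under specialisation, so \eqref{PF} shows that the kernel of $X(x)$ is generically at most one dimensional. By \eqref{cramer} and \eqref{proj}, all columns of $D$ lie in this kernel and have the same nonzero sum $Z_L$. They are therefore equal, and
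\begin{equation}
D=\ket{\Psi_L}\bra\Sigma,\qquad T(w)\ket{\Psi_L}=\ket{\Psi_L},\qquad \langle\Sigma\ket{\Psi_L}=Z_L.
\label{Psi}
\end{equation}
This defines the groundstate $\ket{\Psi_L}=\sum_\alpha\psi_\alpha\ket\alpha$. Its components are Laurent polynomials in the $z_j^2$ and do not depend on $w$.

By interlacing, $G_i\ket{\Psi_L}$ is fixed by $\pi_iT(w)$, and so is $\pi_i\ket{\Psi_L}$. Both vectors have sum $Z_L$, so uniqueness gives the $q$KZ equation\footnote{The equation in \cite{GPS} contains a parameter $s$ with $s^4=1$. It cancels from the equation and from the formulas of Theorem~\ref{thm}, and we take $s=1$.}
\begin{equation}
G_i\ket{\Psi_L}=\pi_i\ket{\Psi_L}\qquad(0\le i\le L).
\label{qKZ}
\end{equation}

At $z_{L+1}=qz_L$, property vi.\ shows that every $X_l$ annihilates $\iota\ket{\Psi_{L-1}}$. Applying $D$ to this vector, and comparing \eqref{proj} with \eqref{Psi}, we get $Z_L\,\iota\ket{\Psi_{L-1}}=Z_{L-1}\ket{\Psi_L}$. By \eqref{Zrec},
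\begin{equation}
\ket{\Psi_L}\big|_{z_{L+1}=qz_L}=r_L\,\iota\ket{\Psi_{L-1}(z_0,\ldots,z_L)},
\label{Psirec}
\end{equation}
where $\ket{\Psi_0}$ is the empty pattern.

\subsection{Example $L=1$}

Here $T(z_1)=K_0(z_1)K_1(z_1)$, which gives
\[
X=(y_1^+-x_2)(1-e_0)+(y_1^--x_0)(1-e_1),\qquad Z_1=N_{10}=x_0+x_1+x_2.
\]
The multiples of the identity cancel in $D=Z_1+X$, and
\[
D=(x_2-y_1^+)\,e_0+(x_0-y_1^-)\,e_1.
\]
Thus $\psi_{)}=x_2-y_1^+$ and $\psi_{(}=x_0-y_1^-$.

\section{Solution for general system size}

Let $S_n$ be the symplectic character with highest weight $\lambda_j=\lfloor(n-j)/2\rfloor$, evaluated at $z_1^2,\ldots,z_n^2$:
\begin{equation}
S_n(z_1,\ldots,z_n)=\frac{\det\bigl([z_i^{2(\lambda_j+n-j+1)}]\bigr)_{1\le i,j\le n}}{\det\bigl([z_i^{2(n-j+1)}]\bigr)_{1\le i,j\le n}}.
\label{S}
\end{equation}
It is a symmetric polynomial in $x_1,\ldots,x_n$, of degree $\lfloor(n-1)/2\rfloor$ in each, and $S_0=S_1=S_2=1$. In Appendix~\ref{ap:S} we prove the known recursion
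\begin{equation}
S_n(z_1,\ldots,z_{n-2},z,qz)=\prod_{i=1}^{n-2}\bigl(x_i-\{z/q\}\bigr)\;S_{n-2}(z_1,\ldots,z_{n-2}).
\label{Srec}
\end{equation}

\begin{thm}
\label{thm}
Let $L\ge1$. For generic parameters, the eigenspace of $T(w)$ with eigenvalue $1$ is spanned by the vector $\ket{\Psi_L}$ of \eqref{Psi}, which solves the $q$KZ equation \eqref{qKZ}. Its components are Laurent polynomials without a common factor, and its top degree in $z_1^2,\ldots,z_L^2$ is $\mu=(2L-1,2L-3,\ldots,1)$. With $A_L=(-1)^{L(L+1)/2}$, the extremal components are
\begin{align}
\psi_{(\cdots(}&=A_L\prod_{0\le i<j\le L}k(z_j,z_i)\;S_{L+1}(z_1,\ldots,z_L,\zeta_2)\,S_L(z_1,\ldots,z_L),\label{open}\\
\psi_{)\cdots)}&=A_L\prod_{1\le i<j\le L+1}k(1/z_i,z_j)\;S_{L+1}(\zeta_1,z_1,\ldots,z_L)\,S_L(z_1,\ldots,z_L),\label{close}
\end{align}
and the sum of all components is
\begin{equation}
\begin{split}
Z_L&=S_{L+2}(\zeta_1,z_1,\ldots,z_L,\zeta_2)\,S_{L+1}(\zeta_1,z_1,\ldots,z_L)\\
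&\qquad\times S_{L+1}(z_1,\ldots,z_L,\zeta_2)\,S_L(z_1,\ldots,z_L).
\end{split}
\label{Z}
\end{equation}
\end{thm}

Top degree $\mu$ means that the monomial $\prod_jz_j^{2\mu_j}$ occurs, and that every monomial $\prod_jz_j^{2\nu_j}$ which occurs satisfies $\sum_{j\in I}|\nu_j|\le\mu_1+\cdots+\mu_{|I|}$ for all $I\subset\{1,\ldots,L\}$.

The first sentence of the theorem was proved in the previous section. The formulas are trivial for $L=0$, and follow by induction from one observation.
\begin{itemize}
\item[($*$)] Let $F$ be a $W$-invariant polynomial in $x_{L+1}$ of degree at most $L$, with coefficients rational in $z_0,\ldots,z_L$. If $F$ vanishes at $z_{L+1}=qz_L$, then $F=0$.
\end{itemize}
Indeed, by invariance $F$ has the $2L$ distinct roots $y_1^\pm,\ldots,y_L^\pm$, and $2L>L$.

\subsection{Normalisation}

Both sides of \eqref{Z} are $W$-invariant and have degree at most $L$ in $x_{L+1}$, the left by \eqref{degb} and the right because $\lfloor(L+1)/2\rfloor+\lfloor L/2\rfloor=L$. At $z_{L+1}=qz_L$, the recursion \eqref{Srec} turns the two characters containing $\zeta_2$ into
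\[
r_L\,S_L(z_0,\ldots,z_{L-1})\,S_{L-1}(z_1,\ldots,z_{L-1}).
\]
Together with the other two characters, this is $r_L$ times the right hand side of \eqref{Z} for size $L-1$ and parameters $z_0,\ldots,z_L$. So \eqref{Z} follows from \eqref{Zrec} and ($*$).

As $\ket{\Psi_L}$ is a Laurent polynomial, we may set $z_1=\cdots=z_L=1$. By v.\ the resulting vector is annihilated by the Hamiltonian \eqref{ham} with $c_i=3/(1+\zeta_i^2+\zeta_i^{-2})$, and its normalisation is
\begin{equation}
S_{L+2}(\zeta_1,1,\ldots,1,\zeta_2)\,S_{L+1}(\zeta_1,1,\ldots,1)\,S_{L+1}(1,\ldots,1,\zeta_2)\,S_L(1,\ldots,1).
\end{equation}
This is not identically zero, since at $\zeta_1=\zeta_2=1$ it is a product of dimensions.

\subsection{Extremal components}

The pattern $(\cdots($ is not in the image of $e_0,\ldots,e_{L-1}$. For $\psi=\psi_{(\cdots(}$ the $q$KZ equation therefore gives
\[
\pi_0\psi=\frac{k(1/z_1,z_0)}{k(z_1,z_0)}\,\psi,\qquad \pi_i\psi=a(z_i/z_{i+1})\,\psi=\frac{k(z_i,z_{i+1})}{k(z_{i+1},z_i)}\,\psi\quad(0<i<L).
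\]
The same equations are satisfied by
\[
\Pi_L=A_L\prod_{0\le i<j\le L}k(z_j,z_i)=\prod_{0\le i<j\le L}(x_i-y_j^-).
\]
Hence $f_L=\psi/\Pi_L$ is $W$-invariant. It has degree at most $L$ in $x_{L+1}$ by \eqref{degb}, and \eqref{Psirec} gives
\[
f_L\big|_{z_{L+1}=qz_L}=\prod_{j=1}^{L-1}(x_j-y_L^-)\;f_{L-1}(z_0,\ldots,z_L).
\]
By \eqref{Srec}, the product $S_{L+1}(z_1,\ldots,z_{L+1})S_L(z_1,\ldots,z_L)$ obeys the same recursion, and ($*$) proves \eqref{open}.

The mirror map preserves $T$ and, by \eqref{Z}, also $Z_L$. By uniqueness it preserves $\ket{\Psi_L}$, and it turns \eqref{open} into \eqref{close}.

\subsection{Common factors}

First note that $Z_L$ is coprime to $x_i-y_j^\pm$ for all $0\le i\neq j\le L+1$. To see this, consider a hypersurface $z_i=\pm q^{\pm1}z_j^{\pm1}$. A character in \eqref{Z} which contains both variables is not identically zero on it, by \eqref{Srec}. For a character which omits one of them this is obvious.

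Suppose that an irreducible Laurent polynomial $g$ divides all components of $\ket{\Psi_L}$. Then $g$ divides $Z_L$, so it divides neither $r_L$ nor any factor $k$ in \eqref{close}. It must therefore divide one of the two characters in \eqref{close}, and we may take it to be independent of $z_{L+1}$. Setting $z_{L+1}=qz_L$ and using \eqref{Psirec}, we find that $g$ divides all components of $\ket{\Psi_{L-1}}$. By induction this is impossible, since $\ket{\Psi_0}$ has the single component $1$.

\subsection{Degree}

Let $I\subset\{1,\ldots,L\}$ have $m$ elements. Multiply each $z_j^2$ with $j\in I$ by $t$ or by $t^{-1}$, keep the other variables fixed and generic, and let $t\to\infty$. We estimate $P(x)T(w)$ at $w=z_j^{\pm1}$, using its description in Section~\ref{se:inv}.

For $j\notin I$, only $m$ of the $L+2$ factors grow. Thus $X(y_j^\pm)$ and $P_j(y_j^\pm)$ are $O(t^m)$, and $M_{jl}=O(t^m)$. For $j\in I$ every factor is $O(t)$, while $y_j^\pm$ and $y_j^+-y_j^-$ have exact order $t$. Thus $X(y_j^\pm)=O(t^L)$ and $P_j(y_j^\pm)=O(t^{L+1})$, and $M_{jl}=O(t^{L+l})$.

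In each term of $\det M$ the $m$ rows in $I$ use distinct columns, whose indices $l$ sum to at most $(L-1)+\cdots+(L-m)$. This sum is also the exact order of $\Delta$. Hence
\[
D=O\bigl(t^{\,m(L-m)+mL}\bigr)=O\bigl(t^{\,\mu_1+\cdots+\mu_m}\bigr),
\]
which is the required bound. The monomial $\prod_jz_j^{2\mu_j}$ occurs in \eqref{Z}, because the four highest weights add up to $\mu$. This completes the proof of Theorem~\ref{thm}.

\section{Conclusion}

The groundstate of the O($n=1$) loop model with two open boundaries is any column of the determinant \eqref{D}, and its normalisation is the constant term of that determinant. Since $N$ is the linear part of \eqref{quad}, the product of four symplectic characters is, up to the factor $\Delta$, the Jacobian of the inversion relations at the groundstate eigenvalue.

The construction used only a commuting family with an inversion relation, and one known simple eigenvalue. It would be interesting to try it on the dilute and Brauer loop models, and to see whether the expansion of $\det M$ helps in finding a combinatorial meaning for $Z_L$.

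\appendix

\section{Proof of the properties in Section~\ref{se:T}}
\label{ap:T}

From the action on link patterns we have $e_{i+2}\varphi_1=\varphi_1e_i$ and $\varphi_1^*e_{i+2}=e_i\varphi_1^*$ for $1\le i\le L$, as well as
\begin{equation}
\varphi_1^*e_0\varphi_1=\varphi_1^*e_2\varphi_1=1,\qquad \varphi_1^*e_0e_2\varphi_1=e_0.
\label{caps}
\end{equation}
Write $K_0(w)=1-\beta(w)(1-e_0)$, where $\beta(w)=-[q][w^2]/(\{qw\}-x_0)$. Since $\beta(\wb)b(w^2)=\beta(w)$, the relations \eqref{caps} give the boundary crossing relation
\begin{equation}
\varphi_1^*K_0(\wb)R_2(w^2)\varphi_1=K_0(w).
\label{bcross}
\end{equation}
We use the first forms in \eqref{rows} unless stated otherwise. In them $K_0(\wb)$ commutes with all the $R$'s.

\paragraph{i.} For $0<i<L$, the operator $G_i$ passes through $\varphi_1^*$ and becomes $R_{i+2}(z_i/z_{i+1})$. The Yang-Baxter equation moves it through $R_{i+1}(wz_i)R_{i+2}(wz_{i+1})$, exchanging $z_i$ with $z_{i+1}$ and lowering its index to $i+1$. It then commutes with everything up to $R_{i+2}(w/z_{i+1})R_{i+1}(w/z_i)$, where the same equation exchanges the parameters and restores the index. It leaves through $\varphi_1$ as $G_i$. For $i=L$, apply the reflection equation to $K_{L+2}(z_L)R_{L+1}(wz_L)K_{L+2}(w)R_{L+1}(w/z_L)$. The case $i=0$ is the mirror image.

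It follows that each element of $W$ acts on $T(w)$ by a conjugation which does not depend on $w$. An identity between transfer matrices at arguments involving $z_1$ therefore also holds with $z_1$ replaced by any $z_j^{\pm1}$ in those arguments.

\paragraph{ii.} If $w^4=1$ then $K_{L+2}(w)=1$, the $R$'s cancel in pairs by unitarity, and $\varphi_1^*K_0(\wb)\varphi_1=1$. As $w\to0$ or $\infty$, every factor of $T(w)$ has a finite limit which is independent of the $z_j$. By i.\ the limit of $T(w)$ commutes with every $G_i$, hence with every $e_i$, and it equals $1$ by \eqref{schur}.

\paragraph{iii.} Let
\[
Y(w)=R_1(wz_2)\cdots R_{L-1}(wz_L)\,K_L(w)\,R_{L-1}(w/z_L)\cdots R_1(w/z_2),
\]
so that $Y(w)Y(1/w)=1$. At $w=z_1^{\pm1}$, one of the two factors $R_2$ in $T(w)$ equals $1$ and the other is $R_2(w^2)$. The factors between them can then be moved out through $\varphi_1$ or $\varphi_1^*$, and \eqref{bcross} gives
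\begin{equation}
T(z_1)=K_0(z_1)Y(z_1),\qquad T(1/z_1)=Y(1/z_1)K_0(1/z_1).
\label{scat}
\end{equation}
These two operators are inverse to each other.

\paragraph{iv.} At $\wb=z_1$, the second forms in \eqref{rows} give
\begin{multline*}
T(q/z_1)=K_0(z_1)\,\varphi_{L+1}^*K_{L+2}(q/z_1)\\
\times R_L(z_1/z_L)\cdots R_2(z_1/z_2)\,R_1(z_1^2)\,R_2(z_1z_2)\cdots R_L(z_1z_L)\,\varphi_{L+1}.
\end{multline*}
Applying the Yang-Baxter equation $L-1$ times, starting in the middle, turns the product of $R$'s into
\[
R_1(z_1z_2)\cdots R_{L-1}(z_1z_L)\,R_L(z_1^2)\,R_{L-1}(z_1/z_L)\cdots R_1(z_1/z_2).
\]
The factors with index below $L$ can be moved outside, and $\varphi_{L+1}^*K_{L+2}(q/z_1)R_L(z_1^2)\varphi_{L+1}=K_L(z_1)$ is the mirror image of \eqref{bcross}. So $T(q/z_1)=K_0(z_1)Y(z_1)=T(z_1)$.

Now $P(x)(T(w)-T(\wb))$ is a Laurent polynomial in $w^2$, with exponents between $-L-1$ and $L+1$ by ii. It vanishes at the $4L$ points $w^2=z_j^{\pm2},\,q^2z_j^{\pm2}$, and at the two points $w^2=\pm q$ where $\wb^2=w^2$. As $4L+2>2L+2$, it is zero. This proves crossing, and with it the form \eqref{X}.

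Read from right to left, $T(z_1)$ in \eqref{scat} is the product of the interlacing operators which carry $z_1$ to the right boundary, back to the left boundary and into its original place. By i.\ it commutes with $T(w)$, and hence so does every $T(z_j)$. Interpolating $X$ at $y_1^+,\ldots,y_L^+$ shows that $T(v)-1$ is a linear combination of the $T(z_j)-1$, which proves commutativity.

\paragraph{v.} With $\epsilon=b(w)$ we have
\[
R_i(w)=1-\epsilon(1-e_i),\qquad K_{L+2}(w)=1-2\epsilon c_2(1-e_{L+2})+O(\epsilon^2),\qquad \beta(q)=c_1.
\]
To first order in $\epsilon$, the factors $K_{L+2}$ and $R_i$ with $i\ge3$ produce all terms of $-2\epsilon H$ except the one at the left boundary. By \eqref{caps}, the variation of $K_0(\wb)$ does not contribute, and the two factors $R_2$ give
\[
-2\epsilon\,\varphi_1^*K_0(q)(1-e_2)\varphi_1=-2\epsilon c_1(1-e_0).
\]

\paragraph{vi.} Write $z=z_L$, $e=e_{L+1}$ and $f=e_{L+2}$. Then $f\iota=\iota$, $efe=e$ and $fe\iota=\iota e'$, where $e'$ is the right boundary generator on $\LP_{L+1}$. At $\zeta_2=qz$ we have
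\[
K_{L+2}(w)=\kappa+(1-\kappa)f,\qquad \kappa=\frac{[qw/z][wz]}{[q/wz][z/w]}.
\]
Expanding,
\begin{multline*}
R_{L+1}(wz)K_{L+2}(w)R_{L+1}(w/z)\,\iota=a(wz)a(w/z)\,\iota\\
+\bigl(b(wz)+\kappa\,a(wz)b(w/z)\bigr)\,e\iota+(1-\kappa)\,a(wz)b(w/z)\,\iota e'.
\end{multline*}
The second coefficient vanishes, the first equals $k(w,z)/k(1/w,z)$, and the three sum to one. The result is thus $\iota K_{L+1}(w)$ with boundary parameter $z$. All other factors of $T(w)$ commute with $\iota$, which proves vi.

\section{Proof of the recursion \eqref{Srec}}
\label{ap:S}

We use the observation, familiar from \cite{Strog,Okada,DF}, that the exponents $\lambda_j+n-j+1$ in \eqref{S} are the first $n$ positive integers not divisible by $3$. The rows of the numerator belonging to $z$, $qz$ and $z/q$ therefore sum to zero. So the left hand side of \eqref{Srec} vanishes at $x_i=\{z/q\}$, and is divisible by the product on the right. The quotient $Q$ is a Laurent polynomial in $z$, invariant under $z\to1/qz$.

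Let $z\to\infty$, and expand both determinants in \eqref{S} along the rows of $z$ and $qz$. The first two columns dominate, and the complementary minors form $S_{n-2}$. Put $u=z^2$ and $v=q^2z^2$. Since $\lambda_1-\lambda_2\in\{0,1\}$ and $\lambda_1+\lambda_2=n-2$, we get
\[
S_n\sim(uv)^{\lambda_2}(u+v)^{\lambda_1-\lambda_2}\,S_{n-2}=(-qz^2)^{n-2}\,S_{n-2}.
\]
The product in \eqref{Srec} is also asymptotic to $(-qz^2)^{n-2}$. Hence $Q$ tends to $S_{n-2}$ as $z\to\infty$, and by its invariance also as $z\to0$. It is therefore equal to $S_{n-2}$.

\end{document}
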